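\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title{A short proof that weak quasi-o-minimality is weak monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{TheoremI}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\Mon{{\mathfrak C}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\peq{\preccurlyeq}
\def\teq{\trianglelefteq}

\begin{document}

\begin{abstract}
Moconja and Tanovi\'c proved that a theory is weakly quasi-o-minimal exactly when it is weakly monotone, and that neither property depends on the definable linear order used. We give a short, self-contained proof of this theorem and of their description of definable binary relations, orders and functions. The hardest step is replaced by a one-line recursion, which rests on a single lemma about preorders invariant under a transitive group.
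\end{abstract}

\maketitle

\noindent
Let $T$ be a complete theory with a definable\footnote{Definable always means definable without parameters.} linear order $<$, and let $\Mon$ be its monster model. $T$ is \emph{weakly quasi-o-minimal} with respect to $<$ if each parametrically definable subset of $\Mon$ is a Boolean combination of convex sets and definable sets. This condition, due to Kuda\u\i bergenov \cite{Kud}, concerns one variable. Building on work of Simon \cite{Simon} on monotone relations, Moconja and Tanovi\'c \cite{MT} showed that it amounts to a description of the definable sets in two variables.

The description uses the following orders. Take a decreasing sequence $\vec E=(E_1,\dots,E_n)$ of definable convex equivalence relations, and reverse $<$ inside the $E_1$-classes, then inside the $E_2$-classes, and so on. The result is denoted by $<_{\vec E}$, and $\mathcal W_T$ is the set of all such orders. A definable relation $R(x,y)$ is \emph{weakly monotone} if its fibers $R(\Mon,y)$ are $<$-initial parts which grow as $y$ increases in some order from $\mathcal W_T$. The \emph{$\mathcal W_T$-reduct} of $\Mon$ names the unary definable sets and the weakly monotone relations; the \emph{full binary reduct} names all unary and binary definable sets. $T$ is \emph{weakly monotone} with respect to $<$ if these two reducts, formed for the theory $T_A$, are interdefinable for every finite $A\subseteq\Mon$. When no order is mentioned, either property is required of some definable linear order.

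We give a new proof of the two main results of \cite{MT}.

\begin{TheoremI}[Moconja, Tanovi\'c]\label{T1}
Let $T$ be a complete theory whose models are infinite.
\begin{enumerate}[(i)]
\item $T$ is weakly quasi-o-minimal exactly when it is weakly monotone.
\item If $T$ has either property with respect to some definable linear order, then it has both with respect to every definable linear order.
\end{enumerate}
\end{TheoremI}

\begin{TheoremI}[Moconja, Tanovi\'c]\label{T2}
Suppose that $T$ is weakly monotone and that $<$ is a definable linear order.
\begin{enumerate}[(i)]
\item Each formula $\phi(x,y)$ is equivalent to a Boolean combination of unary formulae and weakly monotone relations $R(x,y)$.
\item The full binary reduct of $\Mon$ has quantifier elimination.
\item For each definable linear order $\lhd$ on $\Mon$ there is a finite definable partition of $\Mon$ on each member of which $\lhd$ agrees with an order from $\mathcal W_T$.
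\item For each definable function $f$ from $D\subseteq\Mon$ to the completion $\overline\Mon$ there is a finite definable partition of $D$ on each member of which $f$ is increasing with respect to an order from $\mathcal W_T$.
\end{enumerate}
\end{TheoremI}

Most of the difficulty lies in showing that, on the locus $P$ of a complete $1$-type, every definable linear order $\lhd$ has the form $<_{\vec E}$. In \cite[Proposition 5.2]{MT} this takes a preparatory lemma and six claims. They produce one equivalence relation, after which the order is changed and the analysis is repeated. The same authors later gave a simpler argument for this step, valid for all weakly o-minimal types \cite[Theorem 4.2]{MT2}. That is the closest earlier work known to us, and there too the step is singled out as the hardest part of the treatment of orders and monotonicity. The local monotonicity theorem of Macpherson, Marker and Steinhorn \cite{Mac} has a recent short proof \cite[Example A.5]{Joh}, but what is needed here is a global statement.

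Our starting point is that the composition of the two orders, that is, the relation $\exists t\,(x\leq t\teq y)$, is transitive on $P$. The same holds with any invariant preorder in place of $\teq$, provided that its fibers are finite unions of convex sets (Lemma \ref{L key}). Hence the recursion
\[
R_0=P^2,\qquad x\,R_{i+1}\,y\iff \exists t\in P\ (x\leq t\ \land\ t\,R_i\,y\ \land\ t\teq_i y),
\]
where $\teq_i$ is alternately $\teq$ and its reverse, produces total preorders. Their equivalence relations form the required sequence $\vec E$. The order $<$ stays fixed throughout, there is no case analysis, and definability is checked once, at the end.

Several ingredients are borrowed. Looking for $\vec E$ among the convex components of $x\lhd a$ and $a\lhd x$, and iterating an automorphism to produce infinitely many components, are ideas from \cite[Section 5]{MT}. The fibers of the $R_i$ are a variant of Hausdorff's difference chain. The quantifier elimination in Proposition \ref{P qe} is Simon's argument \cite[Proposition 4.1]{Simon}, as adapted in \cite{MT}. The decomposition in Lemma \ref{L flip} comes from \cite[Proposition 4.6]{MT}; we verify it differently, using the folklore view of a monotone relation as a shuffle of two orders. The routine steps in Sections \ref{S basic} and \ref{S T1} follow \cite{MT}. Everything we use is proved below, apart from basic model theory.

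\smallskip
Sections \ref{S prelim} and \ref{S basic} fix the notation and record one elementary lemma. Section \ref{S mon} treats monotone relations in an arbitrary theory. The main argument is in Section \ref{S orders}, which does not depend on Section \ref{S mon}. The two theorems are deduced in Sections \ref{S T1} and \ref{S T2}, and Section \ref{S end} compares the proof with the earlier ones.

\section{Preliminaries}\label{S prelim}

From now on $T$ is a complete theory with infinite models and a definable linear order $<$. Boolean combinations are finite, and ``increasing'' is meant in the weak sense. A \emph{preorder} is a reflexive and transitive relation, not necessarily total. The fibers of $R\subseteq A\times B$ are written $R(A,b)$ and $R(a,B)$. Of a definable function $f:D\to\overline\Mon$ we use only that $f(x)\leq f(y)$ is a definable relation on $D$.

\subsection{Linear orders}
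An \emph{initial part} of a linear order $(X,<)$ is a downward closed subset, and a \emph{final part} is an upward closed one. Every convex set is a difference of two initial parts. The \emph{components} of a set are its maximal convex subsets. The sets with finitely many components are the finite unions of convex sets, and they form a Boolean algebra.

An equivalence relation is \emph{convex} if its classes are. Let $E$ be a convex equivalence relation on a suborder $Y$ of $X$. The convex hulls in $X$ of its classes are pairwise disjoint. Together with the singletons of the remaining points, they are the classes of a convex equivalence relation $\widehat E$ on $X$. It restricts to $E$ on $Y$, and the operation $E\mapsto\widehat E$ preserves inclusions and definability.

\subsection{Reversing an order on classes}
For a convex equivalence relation $E$ on $(X,<)$, let $<_E$ be the linear order which is opposite to $<$ on pairs of $E$-equivalent points and agrees with $<$ on all other pairs. Then $E$ and its convex refinements are $<_E$-convex, and $(<_E)_E$ is $<$. So for a decreasing sequence $\vec E=(E_1,\dots,E_n)$ of convex equivalence relations, the order ${<_{\vec E}}=(\dots(<_{E_1})\dots)_{E_n}$ is defined. For $a<b$ we have
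\begin{equation}\label{parity}
a<_{\vec E}b\iff \text{the number of $i$ with $a\,E_i\,b$ is even.}
\end{equation}

Let $\mathcal S_T$ be the least set of orders on $\Mon$ which contains $<$, and contains $\prec_E$ whenever it contains $\prec$ and $E$ is a definable $\prec$-convex equivalence relation. Clearly $\mathcal W_T\subseteq\mathcal S_T$. Taking $E=\Mon^2$ shows that $\mathcal S_T$ contains the reverse of each of its members. Since a step ${\prec}\mapsto{\prec_E}$ is undone by repeating it, any two members of $\mathcal S_T$ are joined by finitely many such steps.

\section{Basic facts on weak quasi-o-minimality}\label{S basic}

\begin{Definition}
A subset of a model is \emph{$<$-tame} (or just \emph{tame}) if it is a Boolean combination of $<$-convex sets and definable sets. $T$ is \emph{weakly quasi-o-minimal with respect to $<$} if all parametrically definable subsets of some $\aleph_0$-saturated model are tame.
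\end{Definition}

The convex sets here need not be definable, but they can be chosen so.

\begin{Lemma}\label{L tame}
A tame $\bar a$-definable subset $D$ of a model is a Boolean combination of definable sets and $\bar a$-definable initial parts.
\end{Lemma}
\begin{proof}
There is a finite definable partition of the model such that, on each member $X$, the set $D$ agrees with a Boolean combination of convex sets. Let $C_1<\dots<C_k$ list the components of $X\cap D$ and of $X\smallsetminus D$ in $(X,<)$. Lying in the same $C_j$ is an $\bar a$-definable equivalence relation on $X$, so its $j$-th class $C_j$ is $\bar a$-definable. So is the downward closure $I_j$ of $C_j$. Finally, $C_j=X\cap(I_j\smallsetminus I_{j-1})$, where $I_0=\emptyset$.
\end{proof}

\begin{Remark}\label{R monster}
That given formulae provide such a representation of $\phi(x,\bar a)$ is expressed by a formula in $\tp(\bar a)$. An $\aleph_0$-saturated model realizes all types of finite tuples over $\emptyset$. Hence weak quasi-o-minimality may be tested in $\Mon$, and it passes from $T$ to $T_A$. Likewise, it does not matter whether the finite sets $A$ in the definition of weak monotonicity are taken from $\Mon$ or from some $\aleph_0$-saturated model.
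\end{Remark}

\section{Monotone relations and reducts}\label{S mon}

\begin{Definition}
Let $(A,\prec)$ and $(B,\lhd)$ be linear orders. A relation $R\subseteq A\times B$ is \emph{$(\prec,\lhd)$-monotone} if each $R(A,b)$ is a $\prec$-initial part, and $b\lhd b'$ implies $R(A,b)\subseteq R(A,b')$.
\end{Definition}

Given any $R\subseteq A\times B$, arrange the disjoint union $A\sqcup B$ as follows: keep the orders of $A$ and $B$, and put $a$ before $b$ if $a\,R\,b$, and after $b$ otherwise. The two conditions in the definition say that there is no $3$-cycle with two points in $A$, and none with two points in $B$. Thus $R$ is monotone if and only if this arrangement is a linear order. We then call it the \emph{shuffle} of $R$.

\begin{Lemma}\label{L flip}
Let $R\subseteq A\times B$ be $(\prec,\lhd)$-monotone and let $E$ be a convex equivalence relation on $A$. Then, for some convex equivalence relation $F$ on $B$, the relation $R$ is a Boolean combination of two $(\prec_E,\lhd)$-monotone relations and one $(\prec_E,\lhd_F)$-monotone relation. These three relations and $F$ are definable from $R$ and $E$.
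\end{Lemma}
\begin{proof}
Let $R^-(A,b)$ be the union of the $E$-classes contained in $R(A,b)$, and $R^+(A,b)$ the union of those meeting it. These sets grow with $b$. They are $\prec$-initial unions of $E$-classes, hence $\prec_E$-initial. So $R^-$ and $R^+$ are $(\prec_E,\lhd)$-monotone.

Extend $E$ to $\widehat E$ in the shuffle of $R$. A point $b\in B$ lies in the convex hull of the class of $a\in A$ exactly when $(a,b)$ belongs to $K=R^+\smallsetminus R^-$. So $\widehat E\cap(A\times B)=K$, and the restriction $F$ of $\widehat E$ to $B$ is defined by $b=b'\lor\exists a\,(a\,K\,b\land a\,K\,b')$. Now reverse the shuffle on the $\widehat E$-classes. The resulting linear order induces $\prec_E$ on $A$ and $\lhd_F$ on $B$, and it puts $a$ before $b$ exactly when $(a,b)$ is in the symmetric difference $R^*=R\mathbin\triangle K$. Hence $R^*$ is $(\prec_E,\lhd_F)$-monotone, and $R=R^*\mathbin\triangle(R^+\smallsetminus R^-)$.
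\end{proof}

\begin{Definition}
A definable relation on $\Mon$ is \emph{special monotone} if it is $(<,\lhd)$-monotone for some ${\lhd}\in\mathcal S_T$, and \emph{weakly monotone} if $\lhd$ can be taken in $\mathcal W_T$. The \emph{$\mathcal S_T$-reduct} of $\Mon$ names all unary definable sets and all special monotone relations.
\end{Definition}

\begin{Corollary}\label{C flip}
Let ${\prec},{\lhd}\in\mathcal S_T$.
\begin{enumerate}[(i)]
\item Every definable $(\prec,\lhd)$-monotone relation is a Boolean combination of special monotone relations.
\item Every $\prec$-initial part of $\Mon$ is a Boolean combination of $\lhd$-initial parts.
\end{enumerate}
\end{Corollary}
\begin{proof}
For (i), apply Lemma \ref{L flip} along a finite sequence of steps leading from $\prec$ to $<$; the orders in the second coordinate stay in $\mathcal S_T$. For (ii), apply it along a sequence leading from $\prec$ to $\lhd$, with $B$ a single point.
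\end{proof}

\begin{Proposition}\label{P qe}
The $\mathcal S_T$-reduct has quantifier elimination. Each of its formulae $\phi(x,y)$ is equivalent to a Boolean combination of unary formulae and special monotone relations $R(x,y)$, with the variables in this order.
\end{Proposition}
\begin{proof}
Consider the atomic formulae containing a variable $x$. The formula $R(x,x)$ is unary, and $x=y$ is equivalent to $x\leq y\land\lnot(x<y)$, where $\leq$ and $<$ are special monotone. If $R$ is $(<,\lhd)$-monotone, its inverse is $(\rhd,>)$-monotone. By Corollary \ref{C flip}(i), then, $R(y,x)$ is a Boolean combination of special monotone relations $R'(x,y)$. So in a quantifier-free formula we may assume that $x$ occurs only in unary predicates and as the first argument of special monotone relations. In particular, the second assertion follows from the first.

By disjunctive normal form, it remains to eliminate the quantifier from
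\[
\exists x\,\Big(C(x)\land\bigwedge_i R_i(x,y_i)\land\bigwedge_j\lnot S_j(x,z_j)\Big),
\]
where $C$ is unary, the $R_i$ and $S_j$ are special monotone, and the variables $y_i,z_j$ differ from $x$. Adding the full and the empty relation, we may assume that both conjunctions are nonempty. Initial parts form a chain. So, for any values of the variables, one of the sets $R_i(\Mon,y_i)$ is the smallest and one of the sets $S_j(\Mon,z_j)$ is the largest. The formula is therefore equivalent to $\bigwedge_{i,j}U_{ij}(z_j,y_i)$, where
\[
U_{ij}(z,y):=\exists x\,(C(x)\land R_i(x,y)\land\lnot S_j(x,z)).
\]
If $R_i$ is $(<,\lhd)$-monotone and $S_j$ is $(<,\prec)$-monotone, then $U_{ij}$ is $(\prec,\lhd)$-monotone. By Corollary \ref{C flip}(i) it is quantifier-free definable.
\end{proof}

\section{Definable orders}\label{S orders}

The first two results of this section involve no model theory. For a binary relation $Q$ on a linear order $(P,<)$, define
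\[
x\,Q^\downarrow\,y\iff\exists t\in P\ (x\leq t\ \land\ t\,Q\,y).
\]
Thus $Q^\downarrow(P,y)$ is the downward closure of $Q(P,y)$.

\begin{Lemma}\label{L key}
Let $Q$ be a preorder on a linear order $(P,<)$. Suppose that $\Aut(P,<,Q)$ is transitive on $P$ and that every set $Q(c,P)$ has finitely many components. Then $Q^\downarrow$ is a preorder containing $\leq$ and $Q$.
\end{Lemma}
\begin{proof}
The two inclusions hold by reflexivity. We claim that
\begin{equation}\label{commute}
c\,Q\,a\leq b\quad\text{implies}\quad c\,Q^\downarrow\,b.
\end{equation}
This gives transitivity: if $x\leq s\,Q\,y\leq t\,Q\,z$, then by \eqref{commute} there is $u$ with $s\leq u\,Q\,t$, and so $x\leq u\,Q\,z$.

Suppose that $a,b,c$ violate \eqref{commute}. Then $b<c$, since $Q^\downarrow$ contains $\leq$. Take an automorphism $g$ with $g(c)=a$, and put $c_n=g^n(c)$ and $b_n=g^n(b)$. For all $n\geq0$,
\[
c_{n+1}\leq b_n<c_n,\qquad c_n\,Q\,c_{n+1},\qquad \lnot(c_n\,Q^\downarrow\,b_n).
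\]
The second condition gives $c\,Q\,c_n$. The third, together with $c_n\leq c$, gives $\lnot(c\,Q\,b_n)$. So the decreasing sequence $c_0,b_0,c_1,b_1,\dots$ lies alternately inside and outside $Q(c,P)$, a contradiction.
\end{proof}

Let $\lhd$ be a second linear order on $P$. For $a\in P$, the \emph{$a$-blocks} are the $<$-components of the three sets $\{x\mid x\lhd a\}$, $\{a\}$ and $\{x\mid a\lhd x\}$. They partition $P$.

\begin{Proposition}\label{P main}
Suppose that $\Aut(P,<,\lhd)$ is transitive on $P$, and that the number $n$ of $a$-blocks (which does not depend on $a$) is finite. Then $\lhd$ equals $<_{\vec E}$ for a decreasing sequence $\vec E=(E_1,\dots,E_n)$ of convex equivalence relations.

Moreover, $E_i=R_i\cap R_i^{-1}$ for an $\Aut(P,<,\lhd)$-invariant relation $R_i$ such that each $R_i(P,a)$ is a union of $a$-blocks.
\end{Proposition}
\begin{proof}
Let $\teq_i$ be $\teq$ for even $i$ and $\trianglerighteq$ for odd $i$. Define invariant relations by
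\[
R_0=P^2,\qquad R_{i+1}=(R_i\cap{\teq_i})^\downarrow .
\]
Unions of $a$-blocks are preserved by intersection and by downward closure, so each $R_i(P,a)$ is such a union.

By induction, each $R_i$ is a preorder containing $\leq$. Indeed, if $R_i$ is one, then $R_i(c,P)$ is a final part. Its intersection with $\{y\mid c\teq_i y\}$ thus has finitely many components, and Lemma \ref{L key} applies to the preorder $R_i\cap{\teq_i}$. It also follows that $R_{i+1}\subseteq R_i^\downarrow=R_i$. Hence the $E_i=R_i\cap R_i^{-1}$ form a decreasing sequence of convex equivalence relations, and for $a<b$ we have $a\,E_i\,b$ if and only if $b\,R_i\,a$.

Fix $a<b$. If $b\,R_m\,a$, unwinding the recursion gives
\[
a<b\leq t_{m-1}\leq\dots\leq t_0\quad\text{with}\quad t_i\teq_i a\ \text{ for all } i<m.
\]
The $t_i$ are alternately $\lhd$-below and $\lhd$-above $a$, so they lie in different $a$-blocks, and $m\leq n$. Let $m$ be the largest index with $b\,R_m\,a$. It is the number of $i\in\{1,\dots,n\}$ with $a\,E_i\,b$. Now $b\teq_m a$ fails, since it would give $b\,R_{m+1}\,a$. So $a\lhd b$ if and only if $m$ is even. By \eqref{parity}, $\lhd$ equals $<_{\vec E}$.
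\end{proof}

\begin{Theorem}\label{T order}
Let $\lhd$ be a definable linear order on $\Mon$ such that $\{x\mid x\lhd a\}$ is $<$-tame for every $a$. Then there is a finite definable partition of $\Mon$ on each member of which $\lhd$ agrees with an order from $\mathcal W_T$.
\end{Theorem}
\begin{proof}
Let $P$ be the locus of a type in $S_1(T)$ and let $a\in P$. The group $\Aut(\Mon)$ is transitive on $P$ and preserves both orders. Every definable set contains $P$ or is disjoint from it. So, by Lemma \ref{L tame} applied to $\{x\mid x\lhd a\}$ and to $\{a\}$, finitely many $a$-definable initial parts cut $P$ into convex pieces, each contained in an $a$-block. Hence there are finitely many $a$-blocks, and every union of them is the trace on $P$ of an $a$-definable set.

Apply Proposition \ref{P main}, and choose formulae $\rho_i(x,y)$ with $R_i(P,a)=\rho_i(\Mon,a)\cap P$. By invariance and transitivity, $\rho_i$ defines $R_i$ on $P$. Put $\varepsilon_i(x,y):=\rho_i(x,y)\land\rho_i(y,x)$. The following holds on $P$:
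\begin{quote}
$\varepsilon_1,\dots,\varepsilon_n$ define a decreasing sequence of convex equivalence relations, and for $x<y$ we have $x\lhd y$ if and only if an even number of the $\varepsilon_i(x,y)$ hold.
\end{quote}
This says that one formula $\sigma(x,y,z)$ holds for all $x,y,z\in P$. By compactness, it holds on some definable $X\supseteq P$. Let $F_i$ be the relation defined by $\varepsilon_i$ on $X$. Then $(\widehat F_1,\dots,\widehat F_n)$ is a decreasing sequence of definable convex equivalence relations on $\Mon$. By \eqref{parity}, the corresponding order in $\mathcal W_T$ agrees with $\lhd$ on $X$.

By compactness of $S_1(T)$, finitely many such sets $X$ cover $\Mon$. Shrink them to a partition.
\end{proof}

\begin{Corollary}\label{C preorder}
Suppose that $T$ is weakly quasi-o-minimal with respect to $<$, and let $\peq$ be a definable total preorder on a definable set $D\subseteq\Mon$. Then $D$ has a finite definable partition such that, for each member $Y$, there is ${\lhd}\in\mathcal W_T$ with $x\lhd y\Rightarrow x\peq y$ for all $x,y\in Y$.
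\end{Corollary}
\begin{proof}
Order $D$ by $\peq$, breaking ties by $<$, and place $(\Mon\smallsetminus D,<)$ above it. Apply Theorem \ref{T order} to this linear order and restrict the partition to $D$.
\end{proof}

\section{Proof of Theorem 1}\label{S T1}

\begin{Proposition}\label{P equiv}
The following are equivalent:
\begin{enumerate}[(1)]
\item $T$ is weakly quasi-o-minimal with respect to $<$;
\item for every finite $A$, each formula $\phi(x,y)$ of $T_A$ is equivalent to a Boolean combination of unary formulae and weakly monotone relations $R(x,y)$ of $T_A$;
\item $T$ is weakly monotone with respect to $<$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1)$\Rightarrow$(2). By Remark \ref{R monster} we may assume $A=\emptyset$. We first show that, for $b\in\Mon$, every $b$-definable initial part $\psi(\Mon,b)$ is the fiber at $b$ of a weakly monotone relation. Passing to downward closures, we may assume that all the sets $\psi(\Mon,y)$ are initial. Then $\psi(\Mon,y)\subseteq\psi(\Mon,y')$ defines a total preorder. By Corollary \ref{C preorder} there are a definable $Y\ni b$ and ${\lhd}\in\mathcal W_T$ such that $y\mapsto\psi(\Mon,y)$ is increasing on $(Y,\lhd)$. The relation
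\[
\exists v\,(v\in Y\land v\teq y\land\psi(x,v))
\]
is $(<,\lhd)$-monotone, and its fiber at $b$ is $\psi(\Mon,b)$.

Now fix $\phi(x,y)$. By Lemma \ref{L tame} and the above, for each $b$ there is a Boolean combination $\beta(x,y)$ of the required kind such that $b$ satisfies
\[
\theta_\beta(y):=\forall x\,(\phi(x,y)\leftrightarrow\beta(x,y)).
\]
By compactness, finitely many of the $\theta_\beta$ cover $\Mon$. Then $\phi(x,y)$ is equivalent to the disjunction of the corresponding formulae $\theta_\beta(y)\land\beta(x,y)$.

\smallskip
(2)$\Rightarrow$(3) is immediate.

\smallskip
(3)$\Rightarrow$(1). We show by induction on the number of parameters that every parametrically definable $D\subseteq\Mon$ is tame. With no parameters this is trivial. Let $D=\phi(\Mon,b,\bar a)$. By (3), the relation $\phi(x,y,\bar a)$ is definable in the $\mathcal W_{T_{\bar a}}$-reduct, hence in the $\mathcal S_{T_{\bar a}}$-reduct. Apply Proposition \ref{P qe} to $T_{\bar a}$ and put $y=b$. This expresses $D$ as a Boolean combination of $<$-initial parts and $\bar a$-definable sets. The latter are tame by induction, so $D$ is tame.
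\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) follows from Proposition \ref{P equiv}. For (ii), let $T$ be weakly quasi-o-minimal with respect to $<$, and let $\lhd$ be a definable linear order. By the same proposition, it suffices to show that $T$ is weakly quasi-o-minimal with respect to $\lhd$. For this it is enough that every $<$-initial part $I$ be $\lhd$-tame.

Take the partition given by Theorem \ref{T order}. Let $X$ be a member, on which $\lhd$ agrees with ${\prec}\in\mathcal W_T$. By Corollary \ref{C flip}(ii), $I$ is a Boolean combination of $\prec$-initial parts, and each of these agrees on $X$ with a $\lhd$-initial part. So $I\cap X$ is $\lhd$-tame for every member $X$, and hence so is $I$.
\end{proof}

\section{Proof of Theorem 2}\label{S T2}

By Theorem \ref{T1}, $T$ is weakly quasi-o-minimal with respect to the given order $<$. Part (i) is condition (2) of Proposition \ref{P equiv} with $A=\emptyset$.

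By (i), every relation definable in the full binary reduct is definable in the $\mathcal S_T$-reduct, and by Proposition \ref{P qe} it is definable there without quantifiers. Every basic relation of the $\mathcal S_T$-reduct is named in the full binary reduct, so (ii) follows.

Part (iii) follows from Theorem \ref{T order}, and (iv) is Corollary \ref{C preorder} for the preorder $f(x)\leq f(y)$. \qed

\section{Concluding remarks}\label{S end}

Lemma \ref{L key} and Proposition \ref{P main} do the work of \cite[Lemma 5.1 and Proposition 5.2]{MT}. Because $<$ is never changed during the construction, we do not have to carry weak quasi-o-minimality through intermediate orders, or extend equivalence relations at each stage. Lemma \ref{L flip} replaces both the case analysis in \cite[Proposition 4.6]{MT} and the count of components in \cite[Lemma 1.9]{MT}. The convexity of definable equivalence relations on a locus \cite[Lemma 2.6]{MT} and the comparison of the $\mathcal W_T$- and $\mathcal S_T$-reducts in an arbitrary theory \cite[Proposition 7.1]{MT} are not needed.

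We make no line-by-line comparison with the proof of \cite[Theorem 4.2]{MT2}, but the hypotheses differ. That theorem concerns the locus of a type all of whose relatively definable subsets have finitely many components. Proposition \ref{P main} asks only for a transitive group and for finitely many $a$-blocks at one point $a$. Accordingly, Theorem \ref{T order} assumes nothing about $T$, and it has a converse.

\begin{Corollary}
Let $<$ and $\lhd$ be definable linear orders in an arbitrary complete theory. Then $\lhd$ agrees with an order from $\mathcal W_T$ on each member of some finite definable partition of $\Mon$ if and only if all the sets $\{x\mid x\lhd a\}$ are $<$-tame.
\end{Corollary}
\begin{proof}
One direction is Theorem \ref{T order}. Conversely, if $\lhd$ agrees with ${\prec}\in\mathcal W_T$ on a definable set $X$, then $\{x\mid x\lhd a\}$ agrees on $X$ with a $\prec$-initial part, which is $<$-tame by Corollary \ref{C flip}(ii).
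\end{proof}

\begin{thebibliography}{9}

\bibitem{Joh} W.\ Johnson, \emph{Weakly o-minimal fields have the exchange property but not generic differentiability}, preprint (2026), arXiv:2606.08527.

\bibitem{Kud} K.\ Zh.\ Kuda\u\i bergenov, \emph{Weakly quasi-o-minimal models}, Siberian Adv.\ Math.\ 20 (2010), 285--292.

\bibitem{Mac} D.\ Macpherson, D.\ Marker and C.\ Steinhorn, \emph{Weakly o-minimal structures and real closed fields}, Trans.\ Amer.\ Math.\ Soc.\ 352 (2000), 5435--5483.

\bibitem{MT} S.\ Moconja and P.\ Tanovi\'c, \emph{Does weak quasi-o-minimality behave better than weak o-minimality?}, Arch.\ Math.\ Logic 61 (2022), 81--103; arXiv:1811.05228.

\bibitem{MT2} S.\ Moconja and P.\ Tanovi\'c, \emph{Weakly o-minimal types}, Ann.\ Pure Appl.\ Logic 176 (2025); arXiv:2404.08260.

\bibitem{Simon} P.\ Simon, \emph{On dp-minimal ordered structures}, J.\ Symbolic Logic 76 (2011), 448--460; arXiv:0909.4242.

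\end{thebibliography}

\end{document}
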